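\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
{\theoremstyle{definition}\newtheorem{rem}[thm]{Remark}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\x}{\underline{x}}
\newcommand{\rr}{\underline{r}}
\newcommand{\M}{\overline{\mathcal M}}

\begin{document}

\title{Real surgeries and Welschinger invariants of positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brugall\'e related the Welschinger invariants of two real symplectic $4$-manifolds that differ by a surgery along a real Lagrangian sphere $S$. In positive genus, his formula assumes that the invariants exist, and that $S$ avoids the real components carrying the curves. We prove existence whenever these components are orientable or the manifold is a deformation of a del~Pezzo surface, and we extend the formula to spheres meeting these components. A surgery joining two of them lowers the genus by one. As an application, we express Shustin's invariants of del~Pezzo surfaces (with two exceptions), and the new invariants of $\R$-minimal conic bundles, by a closed formula in genus $0$ invariants.
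\end{abstract}
\maketitle
\tableofcontents

Throughout, $X_\R=(X,\omega,\tau)$ is a compact symplectic $4$-manifold with an anti-symplectic involution, whose fixed set is $\R X$. We write $H_2^{\tau}$ and $H_2^{-\tau}$ for invariant and anti-invariant classes, and $c_1$ for $c_1(X)$. An almost complex structure $J$ is \emph{real} if it is tamed by $\omega$ and $\tau$ is $J$-antiholomorphic. A real node of a real curve is \emph{elliptic} if its branches are conjugate, and \emph{hyperbolic} otherwise. Deformation equivalence is understood as in \cite{Bru18}.

\section{Introduction}

Near a real Lagrangian sphere $S$, a real symplectic $4$-manifold is modelled on a real affine quadric $x^2+y^2\pm z^2=t$. Changing the sign of $t$ is the \emph{surgery along $S$}. We write $Y_\R\xrightarrow{S}X_\R$ when $X_\R$ and $Y_\R$ are related in this way and $\chi(\R Y)=\chi(\R X)+2$. Then either $S$ is a component of $\R Y$, which disappears in $\R X$, or $S$ meets $\R Y$ in two points, at which a handle is attached to obtain $\R X$. If these points lie on different components, we say that $S$ \emph{joins} them.

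Choose an integer $g\ge0$, distinct components $L_0,\dots,L_g$ of $\R X$ with union $L$, a class $d\in H_2^{-\tau}(X;\Z)$ with $c_1\cdot d>0$, and non-negative integers $\rr=(r_0,\dots,r_g)$ and $s$. These data are \emph{admissible} if
\begin{equation}\label{eq:adm}
n:=c_1\cdot d+g-1=r_0+\dots+r_g+2s,\qquad r_i\equiv d\cdot[L_i]+1 \pmod 2,
\end{equation}
and $d$ has even intersection with every other component of $\R X$. Let $\x$ consist of $r_i$ points on each $L_i$ and $s$ conjugate pairs. For a generic real $J$, consider the irreducible real $J$-holomorphic curves of genus $g$ and class $d$ through $\x$. The number $d\cdot[L_i]$ is the value of $w_1(L_i)$ on the real part of such a curve. So \eqref{eq:adm} forces a real circle in each $L_i$, and by Harnack's inequality there is no other circle. Count these curves with the sign $(-1)^{\#\text{elliptic nodes}}$, and denote the result by $W_{X_\R,L}(d;\rr,s)$.

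We say that \emph{Welschinger invariants exist} if this number is independent of $\x$ and $J$ and is invariant under deformation. This is Welschinger's theorem when $g=0$. For $g>0$ it is left as a hypothesis in \cite{Bru18}.

\begin{thm}\label{thm:A}
Welschinger invariants exist in every genus if $L$ is orientable, or if $(X,\omega)$ is deformation equivalent to a del~Pezzo surface.
\end{thm}

Suppose now that $Y_\R\xrightarrow{S}X_\R$, and fix admissible data on $Y_\R$. They induce a union $L'$ of components of $\R X$ and a distribution $\rr'$ of real points: a component equal to $S$ is discarded, and two components joined by $S$ are merged. Here is our main formula for the sign just defined. Theorem \ref{thm:surgery} allows more general signs.

\begin{thm}\label{thm:B}
Assume that the invariants below exist, for instance by Theorem \ref{thm:A}.
\begin{enumerate}
\item If $S$ is not one of the $L_i$ and does not join two of them, then
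\[W_{Y_\R,L}(d;\rr,s)=\sum_{k\in\Z}(-1)^k\,W_{X_\R,L'}(d-k[S];\rr',s).\]
\item Let $g\ge1$. Suppose that $S$ joins $L_i$ and $L_j$ with $r_i+r_j\ge1$, or that $S=L_i$ with $r_i=1$. Remove one real point from these components, and let $\rr''$ be the distribution then induced on $L'$. Then
\[W_{Y_\R,L}(d;\rr,s)=\sum_{k\ge1}(-1)^{k-1}k^2\,W_{X_\R,L'}(d-k[S];\rr'',s),\]
where the invariants on the right have genus $g-1$.
\end{enumerate}
\end{thm}

The components of a real rational surface can all be joined by surgeries, so part (2) can be iterated down to genus $0$.

\begin{thm}\label{thm:C}
Let $Y_\R$ be a real rational algebraic surface that is del~Pezzo or has orientable real part. If $r_0+\dots+r_g\ge g$, then $W_{Y_\R,L}(d;\rr,s)$ is an explicit linear combination of genus $0$ invariants of one real rational surface with connected real part. It does not depend on the admissible distribution of the real points among $L_0,\dots,L_g$.
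\end{thm}

The combination is formula \eqref{eq:closed}. The inequality is automatic except on two real del~Pezzo surfaces, and there it can fail only when there is no real point.

\begin{rem}
We do not prove existence for a non-orientable $L$ in an arbitrary manifold; the only obstacle is isolated in condition (T) of Section \ref{sec:statements}. Theorem \ref{thm:B} says nothing when $S$ joins $L_i$ and $L_j$ with $r_i=r_j=0$, or when $S=L_i$ with $r_i\ge3$. Classes with $c_1\cdot d\le0$, which \cite{Bru18} allows for $g\ge2$, are not considered. No such class satisfies \eqref{eq:adm} when $L$ is orientable.
\end{rem}

\bigskip
\noindent{\bf Context and relation to other works.}
Building on \cite{BP15}, Brugall\'e proved Theorem \ref{thm:B}(1) for $S\cap L=\emptyset$, conditionally on existence \cite[Theorem 3.8]{Bru18}. He later removed the disjointness assumption in genus $0$, and deduced that genus $0$ invariants of rational surfaces depend only on homological data \cite[Theorems 2.1 and 1.3]{Bru20}. He asked there for an extension to higher genus, which Theorem \ref{thm:C} and Corollary \ref{cor:indep} provide in their range.

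The case $S=L_i$ of Theorem \ref{thm:B}(2), with its coefficients $k^2$, is due to Ding \cite{Din17}. He proves it for del~Pezzo surfaces of degree at least $2$, and gives a symplectic version for the hypothetical invariants of \cite{Bru18}. That case requires a spherical component carrying exactly one real point. The joining case, which requires neither, is the new one. We obtain all cases from the Taylor expansion of one Laurent polynomial, which also gives a proof without binomial identities, as wished for in \cite[Remark 1.2]{Bru18}.

Invariants of positive genus were introduced by Shustin \cite{Shu15} for algebraic del~Pezzo surfaces; Solomon \cite{Sol06} had treated curves with a fixed conformal structure. The parity argument of Lemma \ref{lem:zeros} is Shustin's. He also used a degeneration joining two components to prove independence of the distribution when $g=1$, $s=0$ and the degree is at least $2$ \cite[Proposition 2]{Shu15}, with partial results in genus $2$ and $3$.

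Our proof of Theorem \ref{thm:A} follows Welschinger's strategy \cite{Wel05,Wel15}, including his analysis of cusps and his use of intersection numbers to prove uniqueness near a reducible curve. The main difficulty comes from trees of multiply covered spheres with $c_1=0$, which may be immersed. We handle them by passing to covering spaces and comparing with the complex count modulo $2$.

\bigskip
\noindent{\bf Organization of the paper.}
Section \ref{sec:surgery} recalls the description of a surgery by symplectic sums. In Section \ref{sec:W} we state and prove the general forms of Theorems \ref{thm:A} and \ref{thm:B}. Section \ref{sec:rational} deals with rational surfaces, and Section \ref{sec:examples} with examples.

\section{Surgery along a real Lagrangian sphere}\label{sec:surgery}

Suppose that $Y_\R\xrightarrow{S}X_\R$. We use the following facts from \cite[Section 2]{Bru18}. There is a real symplectic manifold $Z_\R$ with a real symplectic sphere $E$ of square $-2$ such that $X_\R$ and $Y_\R$ are, up to deformation, the real symplectic sums of $Z_\R$ with a quadric surface $Q$ along a real plane section $E\subset Q$. The two sums differ by the real structure of $Q$.
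\begin{itemize}
\item For $X_\R$, it preserves each ruling of $Q$.
\item For $Y_\R$, the quadric is an ellipsoid and the rulings are exchanged. In particular no line is real.
\end{itemize}
We identify $\R Z$ with $\R X$, and the homology groups of the three manifolds in such a way that $[S]=[E]$. If $S$ is a component of $\R Y$, then $\R E=\emptyset$. Otherwise $\R E$ is a two-sided circle, and it separates its component of $\R Z$ when $S$ joins two components.

One has $c_1\cdot[S]=0$. A class $d\in H_2^{-\tau_Y}(Y;\Z)$ is orthogonal to $[S]$, and all classes $d-k[S]$ are $\tau_X$-anti-invariant \cite[Lemma 2.6]{Bru18}. Modulo $2$, the intersection of $d-k[S]$ with a component of $\R X$ is the sum of the intersections of $d$ with the corresponding components of $\R Y$. Hence the data on the right-hand sides of Theorem \ref{thm:B} are admissible.

\section{Welschinger invariants}\label{sec:W}

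\subsection{Statements}\label{sec:statements}
Fix admissible data and a class $F\in H_2^\tau(X\setminus L;\Z/2\Z)$. Let $u:C\to X$ be a real immersion of a genus $g$ curve with one real circle in each $L_i$, and let $C^+$ be a half of $C\setminus\R C$. The \emph{mass} of $u$ is
\[m(u)=u(C^+)\cdot L+u(C^+)\cdot F\in\Z/2\Z.\]
The first term is defined because $u$ is an immersion along $\R C$, and it counts the elliptic nodes in $L$ when $u$ is nodal. The mass does not depend on the half, and is constant in families of real immersions. Let $W_{X_\R,L,F}(d;\rr,s)$ be the count with signs $(-1)^{m(u)}$. The sign of the introduction corresponds to $F=[\R X\setminus L]$. For $g=0$ these invariants exist \cite[Theorem 3.6]{Bru18}. For $g\ge1$, consider the following condition.
\begin{itemize}
\item[(T)] For no deformation of $X_\R$ and no real $J$ is there an immersed real $J$-holomorphic torus $A$ with $c_1\cdot A=-1$ whose two real circles lie in different components of $L$.
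\end{itemize}

\begin{thm}\label{thm:exist}
If {\rm(T)} holds, then the invariants $W_{X_\R,L,F}$ exist for every $F$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We check (T). Since $c_1\cdot A\equiv w_1(L)[\R A]\pmod 2$, there is no such torus if $L$ is orientable.

In the del~Pezzo case we have $b_2^+=1$ and $c_1^2>0$, so $c_1\cdot[\omega]$ stays positive under deformation. Adjunction gives $A^2\ge-1$. If $A^2\ge0$, then $\omega(A)>0$ and the light cone lemma give $c_1\cdot A>0$, which is false. If $A^2=-1$, then $-A$ is the class of an exceptional curve of the del~Pezzo surface. Its Gromov--Witten invariant is non-zero, so $\omega(A)<0$, again a contradiction.
\end{proof}

Now let $Y_\R\xrightarrow{S}X_\R$, with admissible data on $Y_\R$. Choose a union $R\supset L$ of components of $\R Y$ that either contains $S\cap\R Y$ or is disjoint from it. Put $\epsilon=-1$ in the first case and $\epsilon=1$ in the second. Let $R'$ be the induced union of components of $\R X$. Given $\Phi\in H_2^{\tau_Y}(Y\setminus(R\cup S);\Z/2\Z)$, put
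\[F=[R\setminus L]+\Phi,\qquad F'=[R'\setminus L']+\Phi .\]

\begin{thm}\label{thm:surgery}
Assume that the invariants below exist. Under the hypothesis of Theorem \ref{thm:B}(1),
\[W_{Y_\R,L,F}(d;\rr,s)=\sum_{k\in\Z}\epsilon^k\,W_{X_\R,L',F'}(d-k[S];\rr',s).\]
Under the hypothesis of Theorem \ref{thm:B}(2),
\[W_{Y_\R,L,F}(d;\rr,s)=\sum_{k\ge1}(-1)^{k-1}k^2\,W_{X_\R,L',F'}(d-k[S];\rr'',s).\]
\end{thm}

Theorem \ref{thm:B} is the case $R=\R Y$, $\Phi=0$. The formula of \cite[Theorem 3.8]{Bru18} is the case $R=L$, $\epsilon=1$.

\subsection{Preliminaries}\label{sec:prelim}
We start with the form of automatic transversality that we need.

\begin{lemma}\label{lem:zeros}
Let $C$ be a smooth real curve of genus $h$ with a real set of $y$ marked points. Let $N$ be a real line bundle on $C$ of degree at most $y+h-1$, with a real Cauchy--Riemann operator whose zero order term is bounded. Suppose that on at least $h$ real circles, $w_1(\R N)$ differs modulo $2$ from the number of marked points. Then every solution vanishing at the marked points is zero.
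\end{lemma}
\begin{proof}
We may assume that the solution is invariant or anti-invariant. Along $\R C$ it is then a section of $\R N$ or of $i\R N$. If it is non-zero, the similarity principle shows that its zeros have positive multiplicities with sum $\deg N$. On each of the $h$ circles, parity forces one more zero than the marked points account for. Thus $\deg N\ge y+h$, a contradiction.
\end{proof}

The normal bundle of an immersed curve that we count has degree $n+g-1$, and \eqref{eq:adm} gives the parity condition. So such a curve is transversally cut out, both as a real and as a complex curve.

Until the end of Section \ref{sec:walls} we assume $g\ge1$ and (T). Let $\Pi$ be a sphere with $g+1$ holes, with boundary circles $\partial_0,\dots,\partial_g$. Let $\M(J)$ be the space of real stable maps $u:C\to X$ of class $d$, with $n$ marked points sent to $\x$, such that $C$ is obtained from the double of $\Pi$ by collapsing an invariant family of disjoint loops, and $u(\partial_i)\subset L_i$. This space is compact by Gromov's theorem.

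The $L_i$ are disjoint. Hence a collapsed loop is one of the $\partial_i$, or the double of an arc from some $\partial_i$ to itself, or one of a conjugate pair of interior loops. Such arcs and interior loops separate $\Pi$. This has three consequences.
\begin{itemize}
\item Non-real components of $C$ are spheres.
\item A connected real subcurve of arithmetic genus $h$ meets at least $h+1$ of the $\partial_i$, and a real component of genus $h$ has $h+1$ circles, in distinct $L_i$.
\item Two components have circles in at most one common $L_i$.
\end{itemize}

\begin{lemma}\label{lem:cover}
If a component of genus $h\ge1$ covers a simple curve $B$, then $B$ is real of genus $h$, and their real circles correspond bijectively. If the degree is at least $2$, then $h=1$ and the covering is unramified.
\end{lemma}
\begin{proof}
The curve $B$ has at least $h+1$ circles, hence genus at least $h$. Apply the Riemann--Hurwitz formula.
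\end{proof}

Call $J$ \emph{regular} if $\M(J)$ consists of immersions with smooth domain. Then $\M(J)$ is finite, and its signed count is locally constant in $J$. If $K$ is open and closed in $\M(J_0)$ and $J$ is regular and close to $J_0$, we denote by $w_K(J)$ the signed count of the elements of $\M(J)$ close to $K$.

For a holomorphic map $B$ from a smooth connected curve of genus $h$, put $\iota(B)=c_1\cdot B+h-1$. If $B$ is simple, let $y(B)$ be the number of points of its domain sent to $\x$, and put $e(B)=\iota(B)-y(B)$. The expected real dimension of the space of such curves is $e(B)$ if $B$ is real, and $2e(B)$ otherwise.

We use the standard transversality theorems for simple curves and their $1$-jets; see \cite[Chapter 2]{Wen18} and \cite{OZ09}, and \cite{Wel05} for equivariant perturbations. They give $e(B)\ge0$ for a generic real $J$, and also along a generic path of not necessarily real structures. Along a generic path $(J_t)$ of real structures they give the following.
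\begin{itemize}
\item[(G1)] Always $e(B)\ge-1$. Equality occurs at countably many times, each time for a single curve, which is real.
\item[(G2)] At such a time, the curves with $e\le0$ are immersed. Away from $\x$, their branches meet transversally and two at a time.
\item[(G3)] The simple elements with smooth domain of $\bigcup_t\M(J_t)$ form a $1$-manifold $M$. A non-immersed one has a single critical point, which is real and unmarked. The map $(u,z)\mapsto du(z)$, for $u\in M$ and $z\in\R C$, is transverse to zero.
\end{itemize}

\begin{prop}\label{prop:types}
Along a generic path, every $u\in\M(J_t)$ is of one of the following types.
\begin{itemize}
\item[(I)] An immersion with smooth domain.
\item[(II)] A non-immersed simple map with smooth domain.
\item[(III)] Two immersed real components joined at one node, where they are transverse. Each of them is rigid, as a complex curve through its marked points.
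\item[(IV)] A simple immersion $u_1:C_1\to X$ of genus $g$ through $\x$, with trees of spheres attached. The trees cover, with total degree $k\ge2$, an immersed real sphere $A$ with $c_1\cdot A=0$. The curve $u_1(C_1)\cup A$ is nodal.
\end{itemize}
Types {\rm(III)} and {\rm(IV)} occur only at the times of {\rm(G1)}.
\end{prop}
\begin{proof}
Let $u_a$ be the non-constant components of $u$, and let $B$ range over the distinct underlying simple curves. Computing the arithmetic genus gives $n=\sum_a\iota(u_a)+\nu$. Here $\nu$ is the number of nodes between non-constant branches, plus the sum of $p_a(G)+n_G-1$ over the maximal connected constant subcurves $G$, where $G$ is attached at $n_G$ nodes. Each $G$ contributes at least $1$, by stability and because the points of $\x$ are distinct. Putting $\kappa=\sum_a\iota(u_a)-\sum_B\iota(B)$, we get
\begin{equation}\label{eq:count}
\Big(\sum_By(B)-n\Big)+\sum_Be(B)+\kappa+\nu=0 .
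\end{equation}
The first term is non-negative. Recall that a cover of $B$ of degree $l$ with $b$ branch points has $\iota=l\,\iota(B)+b/2$.

\smallskip
{\bf Case 1: no $B$ with $\iota(B)<0$ is covered with total degree at least $2$.}
Then $\kappa\ge0$, so $\nu\le1$.

Suppose $\nu=0$, so that $C$ is smooth. If $u$ is not simple, it is an unramified cover of a torus $B$ by Lemma \ref{lem:cover}. Then $\iota(B)\ge1$, so $\kappa\ge1$ and $e(B)=-1$, and $B$ is immersed by (G2). We get type (I) or (II).

Suppose $\nu=1$. Then $\kappa=0$, each point of $\x$ has a single preimage in $\bigsqcup B$, one curve has $e=-1$, and the others have $e=0$. A real constant subcurve of genus $1$ would meet two of the $L_i$, which is impossible. So $C$ has a single junction between two non-constant branches: either a node, or a constant sphere carrying one marked point.

These branches do not lie over the same point of one curve $B$, and two distinct components do not cover the same $B$. Otherwise $B$ would be the only underlying curve, covered with total degree at least $2$. Then $\kappa=0$ would give $\iota(B)=0$ and $n=y(B)=1$, whereas $c_1\cdot d\ge2$.

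It follows that the junction is a node away from $\x$, with transverse branches by (G2). It is not a collapsed circle $\partial_j$, since then $r_j=0$ and $d\cdot[L_j]=0$, contrary to \eqref{eq:adm}. So it comes from an arc, and $C$ has two real components. Each $u_a$ carries $y(B)\ge\iota(B)=\iota(u_a)$ marked points, where $B$ underlies $u_a$, and \eqref{eq:adm} holds on all its circles but one. Lemma \ref{lem:zeros} shows that it is rigid. This is type (III).

\smallskip
{\bf Case 2: a curve $A$ with $\iota(A)<0$ is covered with total degree at least $2$.}
By (G1), $A$ is real, $\iota(A)=-1$, $y(A)=0$, and all other curves have $e\ge0$. If $A$ has positive genus, Lemma \ref{lem:cover} shows that each component covering it has circles in the same $L_i$ as $A$, of which there are at least two. So there is only one such component, and $A$ is a torus excluded by (T).

Hence $A$ is a sphere with $c_1\cdot A=0$. The $N$ components covering it are spheres with $\iota=-1$. There are $N'\ge1$ other non-constant components, and $\nu\ge N+N'-1$ by connectedness. Therefore
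\[n\ge\sum_{B\ne A}\iota(B)-N+\nu\ge n+N'-1 .\]
So $N'=1$ and all inequalities are equalities. The curve $C$ is then a tree, and its remaining component has genus $g$ and the same index $n\ge1$ as its underlying curve, so it is simple. With (G2), this is type (IV).
\end{proof}

\subsection{Proof of Theorem \ref{thm:exist}}\label{sec:walls}
Fix a generic path $(J_t)$ and a time $t_0$. Regular times are dense by Proposition \ref{prop:types}. An open and closed subset $K\subset\M(J_{t_0})$ is \emph{neutral} if $w_K(J_t)$ takes the same value at all regular times close to $t_0$. A map of type (I) is isolated and neutral.

For an induction below, we also allow $X$ to be replaced by an open manifold with involution that maps to $X$ by an equivariant local diffeomorphism. In that case we pull back $\omega$ and $L$, we consider only stable maps close to a given compact set, and we compute masses after projecting to $X$. The arguments are unchanged.

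\begin{lemma}\label{lem:cusp}
A map of type {\rm(II)} is isolated and neutral.
\end{lemma}
\begin{proof}
Parametrize $M$ near this map by $\lambda\mapsto(t(\lambda),u_\lambda,j_\lambda)$ on a fixed marked surface. Let $z=x+iy$ be a real coordinate, holomorphic for all $j_\lambda$ and centered at the critical point of $u_0$. By (G3),
\begin{equation}\label{eq:basis}
\partial_x^2u\ \text{ and }\ \partial_\lambda\partial_xu\ \text{ form a basis of $TL$ at }\lambda=z=0 .
\end{equation}
We show that the mass changes at $\lambda=0$, and that $t$ has a non-degenerate extremum there. The count is then zero on both sides of $t_0$.

In equivariant coordinates with values in $\C^2$, write $\operatorname{Im}u_\lambda=y\,h(\lambda,x,y)$. Since $\partial_yu=J\partial_xu$, the vector $h(\lambda,x,0)$ is the image of $\partial_xu$ by an invertible matrix. By \eqref{eq:basis}, the zero set of $h$ in $\{y\ge0\}$ is an arc leaving the origin transversally to $\{y=0\}$. Thus the cobordism formed by the points of $C^+$ sent to $L$ has one extra boundary point, and the mass changes.

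The linearized operator on $u_\lambda^*TX$ is $D=\bar\partial+\mathcal R$, where $\mathcal R$ is antilinear of order zero, $du_\lambda$ is $\bar\partial$-holomorphic, and $\mathcal R$ vanishes on the image of $du_\lambda$ \cite[Section 1]{IS99}. On the line bundle $N_\lambda=T^*C\otimes\Lambda^2_\C u_\lambda^*TX$, the rule
\[\mathcal D_\lambda(du_\lambda\wedge\xi)=du_\lambda\wedge D\xi\]
therefore defines a Cauchy--Riemann operator. Its zero order term is uniformly bounded, and is continuous away from $\lambda=z=0$. So it is continuous in $\lambda$ as an element of $L^p$, for $2<p<\infty$. On real $W^{1,p}$ sections vanishing at the marked points, $\mathcal D_\lambda$ has index $0$. It is invertible by Lemma \ref{lem:zeros}, even for $\lambda=0$.

Put $\xi_\lambda=\partial_\lambda u_\lambda$ and $\Theta_\lambda=\frac12\,\partial_tJ\circ du_\lambda\circ j_\lambda$. Differentiate the Cauchy--Riemann equation in $\lambda$ and take the wedge product with $du_\lambda$, which kills the variation of $j_\lambda$. This gives
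\begin{equation}\label{eq:speed}
du_\lambda\wedge\xi_\lambda=-t'(\lambda)\,\zeta_\lambda,\qquad \zeta_\lambda=\mathcal D_\lambda^{-1}(du_\lambda\wedge\Theta_\lambda),
\end{equation}
and $\zeta_\lambda$ is continuous in $\lambda$ for the $C^0$ norm.

The forms $du_0\wedge\Theta$, with $\Theta$ arbitrary, are dense in $L^p$. So for some $\Theta$ the section $\mathcal D_0^{-1}(du_0\wedge\Theta)$ does not vanish at $z=0$, and is not of the form $du_0\wedge\xi$. Hence the linearization at fixed $t$ is not surjective, which means $t'(0)=0$.

By \eqref{eq:speed}, $du_0\wedge\xi_0=0$. Differentiating in $x$ shows that $\xi_0(0)=c\,\partial_x^2u_0(0)$ for some $c$. If $c=0$, then $\xi_0=du_0(v)$ for a bounded vector field $v$. The linearized equation makes $v$ smooth, and the tangent vector to $M$ is then a reparametrization, which is absurd. So $c\ne0$. Now evaluate \eqref{eq:speed} at $z=0$, divide by $\lambda$, and let $\lambda\to0$. By \eqref{eq:basis},
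\[-t''(0)\,\zeta_0(0)=c\;\partial_\lambda\partial_xu\wedge\partial_x^2u\ne0 .\qedhere\]
\end{proof}

The next lemma takes the place of a gluing theorem. It applies even when gluing is obstructed.

\begin{lemma}\label{lem:plumbing}
Let $u\in\M(J_{t_0})$ have a singular domain, be an immersion on each component, and have transverse branches at each node. Suppose that $u$ is isolated among the $J_{t_0}$-holomorphic stable maps through $\x$ with singular domain, real or not. Then $u$ is isolated and neutral.
\end{lemma}
\begin{proof}
Plumbing the normal disc bundles of the components gives a manifold $U$ with involution and an equivariant local diffeomorphism $U\to X$. The map $u$ lifts to an embedded nodal curve $\Gamma\subset U$, with $\Gamma^2=n+g-1$. Stable maps close to $u$ lift to $U$. We call these lifts \emph{solutions} if they are holomorphic and pass through the lift of $\x$. A solution with smooth domain is embedded, by adjunction. Let $U_i$ be the part of the fixed set of $U$ lying over $L_i$.

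\smallskip
{\bf Step 1: uniqueness.} Let $J$ be real. Suppose that $v$ and $v'$ are solutions without common component, and that either both are real or $v'=\tau v$. The sum of their local intersection numbers at points of $U_i$ is congruent to $\Gamma\cdot U_i\equiv r_i+1$ modulo $2$. Indeed, non-real intersection points come in pairs under equivariant perturbation. So this sum is congruent to $\R v\cdot\R v'$, computed in $U_i$, in the first case, and to $v\cdot U_i$ in the second. Since $v$ and $v'$ meet at the $n$ marked points, positivity of intersections gives $\Gamma^2\ge n+g+1$, which is false.

Hence there is at most one smooth solution, and it is real. For $J=J_{t_0}$ there is none, as we see by taking $v'=\Gamma$. So $\Gamma$ is isolated among all complex solutions.

\smallskip
{\bf Step 2: parity.} Let $t_-$ and $t_+$ be regular times close to $t_0$. Perturb the pull-backs of $J_{t_\pm}$ to generic real structures on $U$. This does not change the numbers of real solutions. Join the two structures by a generic path of not necessarily real structures close to $J_{t_0}$.

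By Step 1, all solutions along this path stay close to $\Gamma$. Their components are simple and distinct, with $e\ge0$, so \eqref{eq:count} gives $\nu=0$. The solutions therefore form a compact $1$-dimensional cobordism. At each end there is at most one solution, which is real and transversally cut out. So the numbers of real solutions at $t_-$ and $t_+$ are equal.

\smallskip
{\bf Step 3: signs.} The preimage of $L$ in $U$ is the disjoint union of $\bigcup U_i$ and of a properly embedded surface $L^\flat$. A smooth real solution $v$ is embedded, so its non-real points avoid $\bigcup U_i$. Its mass is thus the intersection number of a half $v^+$ with $L^\flat$ and the pull-back of $F$. The class of $v^+$ in $H_2(U,\bigcup U_i;\Z/2\Z)$ is the sum of one half of each real component of $\Gamma$ and one component from each conjugate pair. Since $L$ and $F$ are invariant, the mass does not depend on these choices. It is the same at $t_-$ and $t_+$.
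\end{proof}

In particular, maps of type (III) are isolated and neutral. For type (IV), let $K(u_1)$ be the compact set of elements of $\M(J_{t_0})$ with a given main component $u_1$. They all have the same degree $k$ over $A$. The normal bundle of $A$ has degree $-2$, so $\R A$ is two-sided or empty. Hence $u_1$ satisfies \eqref{eq:adm}, and it is rigid by Lemma \ref{lem:zeros}. In particular there are countably many sets $K(u_1)$.

We call these sets, and the single maps of types (I)--(III), the \emph{pieces} of $\M(J_{t_0})$. By Sierpi\'nski's theorem, a compact connected Hausdorff space has no non-trivial partition into countably many closed sets. So each connected component of $\M(J_{t_0})$ lies in a piece. Consequently:
\begin{itemize}
\item[$(*)$] $\M(J_{t_0})$ is a finite disjoint union of open and closed sets, each contained in an arbitrarily small prescribed neighborhood of some piece.
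\end{itemize}

\begin{lemma}\label{lem:spheres}
Every open and closed subset $K$ of $\M(J_{t_0})$ contained in a small enough neighborhood of $K(u_1)$ is neutral.
\end{lemma}
\begin{proof}
Let $V$ be an invariant regular neighborhood of the nodal curve $u_1(C_1)\cup A$. Let $\widetilde V\to V$ be the covering induced by the universal cover of the dual graph of this curve. The preimage of the curve is a tree of embedded copies of $C_1$ and of the normalization of $A$. The latter copies, denoted by $A_v$, are spheres of square $-2$.

Choose a copy of $C_1$, and lift $\tau$ so that it preserves this copy. Every element of $K(u_1)$ has a unique lift extending this copy, and nearby stable maps lift as well. The lifts have classes
\[D=C_1+\sum k_vA_v,\qquad k_v\ge0,\quad\sum k_v=k .\]

\smallskip
{\bf Step 1: $A$ is embedded.} The only spheres involved are then the disjoint copies $A_p$ attached to $C_1$ at the points $p\in C_1\cap A$. We have $D\cdot A_p=1-2k_p$. By positivity of intersections and rigidity of $u_1$, any $J_{t_0}$-holomorphic stable map through $\x$ close to $K(u_1)$ consists of $u_1$ and covers of the $A_p$. So we may assume that $K\subset K(u_1)$, and treat each class $D$ separately.

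By adjunction, a simple curve of genus $g$ in the primitive class $D$ has $\sum(k_p-k_p^2)$ double points. If some $k_p\ge2$, there is no such curve and the count is zero. If all $k_p\le1$, then $K(u_1)$ has at most one element of class $D$, and Lemma \ref{lem:plumbing} applies to it.

\smallskip
{\bf Step 2: induction on $k$.} Let $t_-<t_+$ be regular times close to $t_0$. Pull the path $(J_t)_{t\in[t_-,t_+]}$ back to $\widetilde V$, and perturb it there to a generic path of real structures. The counts at the two ends are still $w_K(J_{t_\pm})$.

A component of a stable map close to the lift of $K$ has class $C_1+\sum a_vA_v$ or $\sum a_vA_v$, with $a_v\ge0$. In particular it has $c_1\ge0$, so Proposition \ref{prop:types} applies without appeal to (T).

Consider a piece of type (IV) along the new path, with sphere $A'$ of class $\sum a_vA_v$ and degree $k'$. Then $k'\sum a_v\le k$. If $\sum a_v=1$, the sphere $A'$ has square $-2$, so it is embedded and Step 1 applies. Otherwise $k'\le k/2$, and the induction hypothesis applies. By $(*)$ and Lemmas \ref{lem:cusp} and \ref{lem:plumbing}, the count is constant along the new path. Hence $w_K(J_{t_-})=w_K(J_{t_+})$.
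\end{proof}

By $(*)$ and the three lemmas, $\M(J_{t_0})$ is neutral for every $t_0$. So the count is the same at all regular times. Nothing changes if $\omega$ varies along the path. A deformation of $\tau$ or a motion of $\x$ reduces to this case by an isotopy. This proves Theorem \ref{thm:exist}.\qed

\begin{rem}
On a generic real del~Pezzo surface with generic $\x$, the integrable structure is regular. Indeed, the irreducible curves that we count are immersed \cite[Section 2]{Shu15}. A curve $B$ passes through at most $\iota(B)$ generic points, so the count \eqref{eq:count} excludes singular domains and multiple covers. Our invariants thus agree with Shustin's for his choice of signs $\underline\varepsilon=(1,\dots,1)$.
\end{rem}

\subsection{Proof of Theorem \ref{thm:surgery}}\label{sec:proof}
We use the family of symplectic sums with parameter $t$ degenerating to $Z\cup_EQ$, as in \cite[Section 3.5.1]{Bru18}. We take the standard complex structure on $Q$, and on $Z$ a real $J$ that is generic among those making $E$ holomorphic. Two results of \cite{IP04} are needed; see also \cite{TZ14}.
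\begin{itemize}
\item \emph{Compactness.} As $t\to0$, holomorphic curves converge to stable maps to $Z\cup_EQ$. If a connected component of the preimage of $Q$ has bidegree $(\alpha,\beta)$, then $\alpha+\beta$ is the sum of the contact orders with $E$ of the adjacent branches in $Z$.
\item \emph{Gluing.} A transversally cut out limit with no component in $E$ and with contact orders $\mu_j$ is the limit of exactly $\prod\mu_j$ curves. They correspond to the solutions of equations $\rho_j^{\mu_j}=c_jt$, with $c_j\neq0$, in the gluing parameters $\rho_j$ of the nodes on $E$. By uniqueness, this correspondence commutes with conjugation.
\end{itemize}
The next lemma is the real form of the lists of limits in \cite[Proposition 3.7]{BP15} and \cite[Section 3]{Din17}. We include a proof, since the position of $\R E$ matters.

\begin{lemma}\label{lem:limits}
Consider a limit of real curves of genus $g$ with admissible data.
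\begin{enumerate}
\item[(a)] If $\x\subset Z$, it consists of a simple real curve $C_1\subset Z$ of genus $g$ transverse to $E$, with a line of $Q$ attached at each point of $C_1\cap E$.
\item[(b)] In the situation of Theorem \ref{thm:B}(2), degenerate $Y_\R$ so that the point to be removed tends to a generic $p\in\R Q$ and the other points stay in $Z$. The limit consists of a simple real curve $C_1\subset Z$, a smooth real conic through $p$, and lines attached at the remaining points of $C_1\cap E$, where $C_1$ is transverse to $E$. Moreover, either
\begin{itemize}
\item[(b1)] $C_1$ has genus $g-1$ and meets the conic transversally to $E$ at two points, or
\item[(b2)] $C_1$ has genus $g$, and $C_1$ and the conic are simply tangent to $E$ at the same real point.
\end{itemize}
\end{enumerate}
\end{lemma}
\begin{proof}
Let $u_a$ be the non-constant components mapped to $Z$ but not into $E$, and let $B$ range over their underlying simple curves. Let $G$ range over the connected components of the rest of the domain. Define $\kappa$ and $\nu$ as in Proposition \ref{prop:types}. Since $\sum_a c_1(Z)\cdot u_a=c_1\cdot d$ \cite[Lemma 3.15]{Bru18}, we again have $n=\sum\iota(u_a)+\nu$.

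Put $\theta(B)=B\cdot E-\#B^{-1}(E)$. Genericity gives $\iota(B)-\theta(B)\ge y(B)$, and therefore
\begin{equation}\label{eq:count2}
\nu+\kappa+\sum_B\theta(B)\le\#(\x\cap Q).
\end{equation}
All terms are non-negative, and $\kappa\ge1$ if some covering is ramified.

In case (a), all terms vanish. So there is one component $u_a$, of genus $g$. It is simple: otherwise $\kappa=0$ would give $n=0$, hence $g=0$, and the covering would be ramified. Each $G$ is rational with total contact order $1$, hence is a line.

In case (b), the subcurve $G_p$ containing the marked point $p$ is real. It has bidegree $(\alpha,\alpha)$ with $\alpha\ge1$, so its total contact order is at least $2$. This requires two attaching nodes, or a tangency, or a ramification point, each of which contributes to \eqref{eq:count2}. So there is no other contribution. Hence $\alpha=1$, the other $G$ are lines, and there are at most two components $u_a$. The lines are not real, so they are attached at non-real points.

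Suppose that there are two components $u_a$. They are joined only by $G_p$. If they are conjugate, nearby curves have a single real circle, contrary to $g\ge1$. If both are real, the real part of each crosses $\R E$ exactly once. This is impossible, since $\R E$ is empty or separating.

So there is a single component. If it were a multiple cover of $B$, we would have $c_1\cdot d\ge2$ and $\iota(B)\ge n-1\ge1$. Then \eqref{eq:count2} would force an unramified covering with $\nu=\theta(B)=0$, leaving no way to attach $G_p$. Hence the component is simple, and $\nu=1$ or $\theta=1$, which gives (b1) or (b2). Finally, a singular real conic through $p$ is the union of the two lines through $p$. For generic $p$, the rigid curve $C_1$ does not meet these lines.
\end{proof}

By genericity the curves $C_1$ are nodal. All these limits are transversally cut out, by Lemma \ref{lem:zeros}; in case (b2) the tangency point serves as a marked point. By adjunction, gluing creates no node in a neck of contact order $1$, and one node in a neck of contact order $2$.

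Let $h=g$ for the first formula of the theorem, and $h=g-1$ for the second. Let $\mathcal C$ be the set of irreducible real curves $C_1\subset Z$ of genus $h$ through $\x\cap Z$, in the classes $d-j[E]$ with $j\in\Z$. Since $0\le C_1\cdot E=2j$ and the area is positive, $j$ is bounded, and $\mathcal C$ is finite by \cite[Lemma 3.1]{Bru18}. For $C_1\in\mathcal C$, let $2a$ be the number of real points of $C_1\cap E$ and $b$ the number of conjugate pairs. Let $w(C_1)=\pm1$ be the sign defined by $L'$ and $F'$. A cycle representing $\Phi$ can be kept in $Z\setminus E$. So the sign of a glued curve is $w(C_1)$ times the contribution of its elliptic nodes in $Q$ and in the necks.

\smallskip
{\bf Step 1: curves in $X_\R$.} By Lemma \ref{lem:limits}(a), a real curve of genus $h$ is obtained from some $C_1\in\mathcal C$ by choosing a ruling at each real point of $C_1\cap E$, and one ruling for each conjugate pair. Every choice gives a real curve through the points, which is counted because the data are admissible. Conjugate lines lie in the same ruling and are disjoint, so no elliptic node is added. With $\alpha$ lines in one ruling and $\beta$ in the other, the class is $d+\frac{\alpha-\beta}2[S]$ by \cite[Lemma 3.15]{Bru18}.

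Write $W_k$ for the genus $h$ invariant of $X_\R$ in the class $d-k[S]$ that appears in the theorem. We have shown that
\begin{equation}\label{eq:P}
P(q):=\sum_{k\in\Z}W_k\,q^k=\sum_{C_1\in\mathcal C}w(C_1)\,(q+2+q^{-1})^{a}\,(q+q^{-1})^{b}.
\end{equation}
In particular $W_k=W_{-k}$.

\smallskip
{\bf Step 2: the first formula.} In $Y_\R$ no line is real, so only curves with $a=0$ contribute. At each conjugate pair of points of $E$ there are two choices of conjugate lines. Two conjugate lines meet at an elliptic node, which contributes $\epsilon$. Thus
\[W_{Y_\R,L,F}(d;\rr,s)=\sum_{a=0}w(C_1)\,(2\epsilon)^b .\]
If $\epsilon=-1$, this is $P(-1)$, because $q+2+q^{-1}$ vanishes at $q=-1$. If $\epsilon=1$, then $\R E$ is disjoint from $L'$, so $a=0$ for every $C_1$ and the sum is $P(1)$.

\smallskip
{\bf Step 3: the second formula.} Here $\epsilon=-1$. Limits of type (b2) contribute zero, by the local computation of \cite[Proposition 3.10]{BP15}, which we recall. The two gluings have opposite parameters $\pm\rho$, so either none or both are real. In coordinates along and normal to $E$, the neck is asymptotic to $z\mapsto(z+\rho/z,\,cz^2)$. Its node, at $z^2=-\rho$, is elliptic for $\rho>0$ and hyperbolic for $\rho<0$. It lies in $L$, so the two signs cancel.

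In type (b1) we have $C_1\in\mathcal C$. The conic is the plane section through $p$ and a conjugation-invariant pair of points of $C_1\cap E$, and all other points of $C_1\cap E$ are non-real. So either $a=1$ and the pair consists of the two real points, or $a=0$ and there are $b$ choices of pair. Every such configuration glues to one real curve of genus $g$ through $\x$. Therefore
\begin{equation}\label{eq:Y}
W_{Y_\R,L,F}(d;\rr,s)=\sum_{a=1}w(C_1)\,(-2)^b+\sum_{a=0}w(C_1)\,b\,(-2)^{b-1}.
\end{equation}
Put $q=-e^x$. Then $q+2+q^{-1}=-x^2+O(x^4)$ and $q+q^{-1}=-2-x^2+O(x^4)$. By \eqref{eq:P}, the coefficient of $x^2$ in $P(-e^x)$ is the opposite of \eqref{eq:Y}. This coefficient is also $\frac12\sum_{k\in\Z}(-1)^kk^2W_k$. Since $W_k=W_{-k}$, the theorem follows.\qed

\section{Applications to real algebraic rational surfaces}\label{sec:rational}

Let $Y_\R$ be a real rational algebraic surface whose real part has $m+1\ge2$ components. Up to deformation, it is a blow-up of a minimal conic bundle or of a minimal del~Pezzo surface of degree $1$ or $2$ \cite{DK02}. As recalled in the proof of \cite[Theorem 1.3]{Bru20}, it degenerates to a surface with only real nodes and connected real part. The nodes can be taken on the minimal model, where they can be smoothed independently.

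Keeping only a spanning tree of nodes, we obtain disjoint real Lagrangian spheres $S_1,\dots,S_m$, each joining two components of $\R Y$. They are the edges of a tree whose vertices are these components. The surgery along all of them is a real rational surface $X_\R$ with connected real part. Its genus $0$ invariants $W_{X_\R}(d;s)$ are known; see \cite{HS12} and \cite[Section 1]{Bru20}.

Given $L$, choose a set $I$ of $g$ edges whose removal leaves exactly one $L_i$ in each part of the tree. The following statement contains Theorem \ref{thm:C}.

\begin{thm}\label{thm:closed}
Suppose that $Y$ is del~Pezzo or that $\R Y$ is orientable. For all admissible data with $r_0+\dots+r_g\ge g$,
\begin{equation}\label{eq:closed}
W_{Y_\R,L}(d;\rr,s)=\sum_{k\in\Z^m}(-1)^{k_1+\dots+k_m}\prod_{i\in I}\Big(-\frac{k_i^2}2\Big)\;W_{X_\R}\Big(d-\sum_{i=1}^mk_i[S_i];\,s\Big).
\end{equation}
\end{thm}
\begin{proof}
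A surgery preserves the deformation class of the underlying symplectic manifold, and a connected sum of orientable surfaces is orientable. By Theorem \ref{thm:A}, the invariants exist at each of the following steps.

First apply Theorem \ref{thm:B}(1) successively to the spheres $S_i$ with $i\notin I$. We reach a manifold with exactly $g+1$ real components, linked in a tree by the remaining spheres. Choose a component carrying a real point and a sphere adjacent to it, and apply Theorem \ref{thm:B}(2). The genus and the number of real points both drop by one, so we can repeat this until the genus is $0$. Finally, use $W_k=W_{-k}$ to write each sum over $k\ge1$ as half a sum over $\Z$.
\end{proof}

\begin{cor}\label{cor:indep}
Under the same hypotheses, and as long as the data remain admissible, $W_{Y_\R,L}(d;\rr,s)$ depends neither on the distribution of the real points among the $L_i$, nor on the components of the minimal model that carry the real blown-up points.
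\end{cor}
\begin{proof}
The right-hand side of \eqref{eq:closed} does not involve $\rr$. Since $\R X$ is connected, moving a real blown-up point is a deformation of $X_\R$.
\end{proof}

By \eqref{eq:adm}, $r_i\ge1$ whenever $L_i$ is orientable. So the condition $\sum r_i\ge g$ holds as soon as at most one $L_i$ is non-orientable. Only two real del~Pezzo surfaces have two non-orientable components \cite{DK02}: the one of degree $2$ with real part $\RP^2\sqcup\RP^2$, and the one of degree $1$ with real part $\RP^2\sqcup(\RP^2\#\RP^2)$. For them $g\le1$, and only the case $r_0=r_1=0$ is left out.

\section{A few concrete computations}\label{sec:examples}

\subsection{The cubic surface with two real components}
Here $X_\R$ is the plane blown up at three conjugate pairs, and $[S]=2D-\sum E_i$, where $D$ is the class of a line and the $E_i$ are the exceptional classes. For every admissible distribution of the real points, the genus $1$ invariant is
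\[W_{Y_\R,\R Y}(2c_1;\rr,s)=W_{X_\R}\Big(4D-\sum E_i;s\Big)-4\,W_{X_\R}(2D;s).\]
The table in \cite[Section 5.1]{Bru18} gives the values $36$, $12$ and $-4$ for $s=0,1,2$. The first agrees with \cite[Table 1]{Shu15}.\footnote{In degree $4$, both our formula and Ding's give $128-4\cdot6=104$ from the known invariants of the ellipsoid, whereas the arXiv version of that table lists $112$. We have not traced the source of this difference.}

\subsection{$\R$-minimal conic bundles}
Let $Y_{l}$ be the conic bundle $y^2+z^2=-\prod_{i=1}^{2l}(x-a_i)$ with $a_1<\dots<a_{2l}$, and let $f$ be the class of a fiber. Its real part consists of $l$ spheres, so by Theorem \ref{thm:A} it has invariants in every genus $g\le l-1$. For $l\ge4$ it is not a del~Pezzo surface.

\begin{prop}
For $l\ge2$, $0\le s\le b-l+2$ and any admissible $\rr$, the invariant of genus $l-1$ is
\[W_{Y_l,\R Y_l}(c_1+bf;\rr,s)=2^{\,2b-2l+4-s}.\]
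\end{prop}
\begin{proof}
Let $a_{2i}$ and $a_{2i+1}$ collide and become conjugate, for $i=1,\dots,l-1$. The resulting surface $X_\R$ is $Y_1$ blown up at $l-1$ conjugate pairs, with exceptional classes $E_i$ and $\overline E_i$, and $[S_i]=f-E_i-\overline E_i$.

Write \eqref{eq:closed} as a sum over $k_i\ge1$. The class $c_1+bf-\sum k_i[S_i]$ has intersection $1-k_i$ with $E_i$, so only the term with all $k_i=1$ survives, and its coefficient is $1$. This class is the pull-back of $c_1(Y_1)+(b-l+1)f$. It has the same invariant on $X_\R$ as on $Y_1$ \cite{DH18}. Finally, $W_{Y_1}(c_1+b'f;s)=2^{2b'+2-s}$ for $0\le s\le b'+1$ by \cite[Section 5.2]{Bru18}.
\end{proof}

\end{document}
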